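# Basin entropy: a scaling law for hyperbolic boundaries in any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

When a dynamical system has several attractors, the basin entropy measures how hard it is to predict the outcome from an initial condition known to precision $\varepsilon$. It is widely used under the assumption that it scales as $\varepsilon^\alpha$, where $\alpha$ is the box-counting codimension of the basin boundary. We prove this law in every dimension for two classes of systems: all $C^2$ maps that expand on their basin boundary, and generic structurally stable diffeomorphisms. No conformality is assumed, and $\alpha$ is given by an exact formula in terms of entropies and Lyapunov exponents. This yields a necessary and sufficient condition for a fractal boundary, valid also for two basins. It also proves, for these classes, the conjectured equality of uncertainty dimension and box dimension, which Nusse and Yorke established in dimensions one and two. For diffeomorphisms genericity cannot be dropped: we construct structurally stable systems whose boundary has almost full dimension while the basin entropy is $O(\varepsilon)$.

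## 1. Introduction

A deterministic system with several attractors divides its phase space into basins. Since an initial condition is never known exactly, its fate is in doubt whenever it lies near a basin boundary. If the boundary is fractal, a large gain in precision may remove very little of this doubt.

Daza, Wagemakers, Georgeot, Guéry-Odelin and Sanjuán [1] quantified this effect with the basin entropy $S_b$. Each basin receives a color, and the entropy of the colors in a box of size $\varepsilon$ is averaged over all boxes. Assuming that the colors present in a box are equally likely, they expressed $S_b$ as a sum of powers $\varepsilon^{\alpha_k}$, where the $\alpha_k$ are the codimensions of the boundaries. They also gave the log 2 criterion, a sufficient condition for fractality that requires at least three basins.

To see the difficulty, picture a box crossed by an extremely thin filament of a second color. It counts in full towards the dimension of the boundary, but its entropy is almost zero. If such boxes dominate, entropy and dimension have different exponents. Thin filaments are just what a map produces when it stretches different directions at different rates.

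In this paper we show that they never dominate for repelling boundaries (Theorem 1), that they generically do not for boundaries formed by stable manifolds (Theorem 2), and that they can do so in exceptional cases (Theorem 3).

The question is older than the basin entropy. The uncertainty exponent of Grebogi et al. [2] is measured by testing whether two nearby random points have different fates. Its equality with the box codimension for typical systems was conjectured in [3, 4]. The closest result to ours is that of Nusse and Yorke [5], who proved the equality for uniformly hyperbolic boundaries in dimensions one and two. For higher dimensions, Hunt, Ott and Yorke [6] derived heuristic dimension formulas. From these, Bódai and Lucarini [7] obtained the approximation of $\alpha$ by the escape rate divided by the largest Lyapunov exponent.

Rigorous work on non-conformal systems has concentrated on dimension alone. It includes upper bounds by subadditive pressure [8], and formulas for certain self-affine sets [9], invariant graphs [10, 11] and generic surface repellers [12]. For a general invariant set of an expanding map the box dimension need not even exist [13].

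On the side of the basin entropy, Puy et al. [14] sharpened the log 2 criterion by comparison with a flat boundary, and Gusso and de Mello [15] used the scaling of $S_b$ to compute dimensions numerically. We know of no earlier proof of that scaling for the classes considered here.

## 2. Concept and definition of the scaling law

Let $f$ be a $C^2$ map of a closed connected Riemannian manifold $M$ of dimension $D$, and write $|\cdot|$ for volume. The basins $B_1,\dots,B_{N_A}$, with $N_A\ge2$, are disjoint nonempty open sets satisfying $f^{-1}B_j=B_j$. The boundary is $K=M\setminus\bigcup_jB_j$, and we require every point of $K$ to lie in the closure of at least two basins. We put $d(x)=\operatorname{dist}(x,K)$.

We study two classes. In both, $|K|=0$ (Section S1).

* **Repelling boundaries.** There are $c>0$ and $\theta<1$ with $|Df^n(x)v|\ge c\theta^{-n}|v|$ for all $x\in K$, all $v$ and all $n\ge0$.
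* **Structurally stable diffeomorphisms**, meaning those that satisfy Axiom A and strong transversality. Their nonwandering set is a finite union of basic sets $\Lambda_i$. We take $B_j$ to be the interior of the closure of the set attracted to the $j$th attractor. This changes the usual basin only by a null set.

As in [14], the boxes are balls $Q(x,\varepsilon)$. Their centers are uniformly distributed in an open region $\Omega$ that meets $K$, and $\langle\cdot\rangle$ denotes the average over centers. With $p_j=|B_j\cap Q(x,\varepsilon)|/|Q(x,\varepsilon)|$, the basin entropy is

$$S_b(\varepsilon)=\Big\langle\sum_jp_j\log\frac1{p_j}\Big\rangle .$$

We compare it with three other quantities.

* $V(\varepsilon)$ is the fraction of boxes that meet $K$. Its exponent is the box codimension.
* $P(\varepsilon)$ is the probability that the center of a box and a random point of that box have different colors. Its exponent is the uncertainty exponent.
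* $U(\varepsilon)=\langle u(x,\varepsilon)\rangle$, where $u=1-\max_jp_j$ is the share of the minority colors.

The entropy of a box is at least $-\log\max_jp_j\ge u$, and a box that misses $K$ has one color. Hence

$$U\le S_b\le V\log N_A,\qquad U\le P\le V. \tag{1}$$

We say that the **scaling law holds with exponent $\alpha$** if

$$\lim_{\varepsilon\to0}\frac{\log X(\varepsilon)}{\log\varepsilon}=\alpha\qquad\text{for each }X\in\{U,S_b,P,V\}. \tag{2}$$

By (1), it suffices to bound $V$ from above and $U$ from below.

In practice only a fixed number $N_T\ge2$ of random trajectories is used per box. Their colors fail to agree with probability at least $1-\sum_j p_j^2\ge u$. So the expected empirical entropy lies between $c(N_T)U$ and $V\log N_A$, and (2) applies to it as well. Two trajectories per box already give the correct exponent.

## 3. What does the exponent of the basin entropy measure?

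Let $\mu$ be an ergodic invariant probability measure on $K$, with entropy $h(\mu)$ and Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_D$. Its escape rate is

$$\kappa(\mu)=\sum_{\lambda_i>0}\lambda_i-h(\mu)\ge0 .$$

Roughly, the orbits that imitate $\mu$ for $n$ steps occupy a volume $e^{-n\kappa}$. An error $\varepsilon$ growing at rate $\lambda$ becomes visible after $n=\log(1/\varepsilon)/\lambda$ steps. This suggests a contribution $\varepsilon^{\kappa/\lambda}$, as in [6, 7]. However, an error that grows along the boundary does not change the outcome, so the relevant rate need not be $\lambda_1$.

For a repelling boundary we identify it as follows. Consider backward orbits $\hat x=(x_0,x_{-1},\dots)$ in $K$, distributed according to the natural extension $\hat\mu$ of $\mu$. Let $g_n$ be the local inverse of $f^n$ that takes $x_0$ to $x_{-n}$. Call $k$ a *gap* if $\lambda_k>\lambda_{k+1}$ or $k=D$. For a gap $k$ and almost every $\hat x$,

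$$F_k(\hat x,y)=\Big\{v\in T_yM:\ \limsup_n\tfrac1n\log|Dg_n(y)v|\le-\lambda_k\Big\}$$

is a Lipschitz field of $k$-planes near $x_0$ (Section S3).

We call the gap *tangent at $\hat x$* if, in some neighborhood of $x_0$, every $C^1$ curve tangent to this field that starts in $K$ stays in $K$. The gap $D$ is never tangent, because $K$ has no interior. Define the **crossing exponent** $\lambda_*(\mu)=\lambda_k$, where $k$ is the smallest gap for which tangency fails on a set that is not $\hat\mu$-null.

**Theorem 1.** *Let $K$ be a repelling boundary and let $\Omega\supset K$. The scaling law holds with*

$$\alpha=\inf_\mu\frac{\kappa(\mu)}{\lambda_*(\mu)},$$

*where $\mu$ runs over the ergodic measures on $K$. In particular, the box dimension of $K$ exists and equals $D-\alpha$.*

As an illustration, suppose that near the boundary the map is $(x,y)\mapsto(bx\bmod1,\ ay+\psi(x))$, with $b$ an integer and $1<a<b$. The boundary is an invariant graph, and the smallest escape rate is $\log a$. For $\psi=0$ the fast direction is tangent, so $\lambda_*=\log a$ and $\alpha=1$. If the fast direction is not tangent for the measure of maximal entropy, then $\alpha=\log a/\log b$. This is the known value for Weierstrass graphs [10].

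For a diffeomorphism, the boundary may contain several basic sets, with different numbers of unstable directions. The exponent can then depend on the region. Call $\Omega$ *admissible* if every set $\overline{W^s(\Lambda_i)}$ that meets $\overline\Omega$ also meets $\Omega$. The whole phase space is admissible, and so is every sufficiently small ball around a given point.

For a periodic point $p$ that is not a sink, let $W^{uu}(p)$ be the strong unstable manifold associated with its multipliers of largest modulus. We use the condition

**(G)** no periodic point $p\in K$ has $W^{uu}(p)\subset K$.

**Theorem 2.** *(a) Let $f$ be a structurally stable $C^2$ diffeomorphism satisfying (G), and let $\Omega$ be admissible. The scaling law holds with*

$$\alpha=\min\{\alpha_i:\ \Lambda_i\subset K,\ W^s(\Lambda_i)\cap\Omega\ne\emptyset\},\qquad \alpha_i=\inf_{\mu\text{ ergodic on }\Lambda_i}\frac{\kappa(\mu)}{\lambda_1(\mu)} .$$

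*The box dimension of $K\cap\Omega$ exists and equals $D-\alpha$.*

*(b) For $2\le r\le\infty$, condition (G) holds on a residual subset of the structurally stable $C^r$ diffeomorphisms.*

Thus the exponents $\alpha_k$ of [1] can be attached to the basic sets in the boundary. In particular, the local box dimension of $K$ takes only finitely many values. Grebogi, Kostelich, Ott and Yorke [16] conjectured this for typical basin boundaries, and the two-dimensional Axiom A case was treated in [17].

## 4. Characterizing fractal boundaries

### 4.1 A necessary and sufficient criterion

As in [1], a boundary is called fractal when its box dimension exceeds $D-1$. The two theorems immediately give the following.

**Corollary.** *Under the hypotheses of Theorem 1 or Theorem 2(a), these statements are equivalent:*

1. *The boundary is fractal in $\Omega$.*
2. *$\lim_{\varepsilon\to0}\log S_b(\varepsilon)/\log\varepsilon<1$.*
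3. *One of the measures in the formula for $\alpha$ has $\kappa<\lambda_*$ (Theorem 1) or $\kappa<\lambda_1$ (Theorem 2).*

Within these classes the basin entropy therefore detects every fractal boundary and determines its dimension. This includes boundaries between two basins, for which the log 2 threshold can never be exceeded.

### 4.2 Fractal boundaries that the scaling does not detect

Theorem 1 has no exceptions, so one might expect (G) to affect only the value of $\alpha$. In fact, without (G) the law itself can fail.

**Theorem 3.** *For every integer $r\ge2$ and every $\gamma>0$, there is a structurally stable $C^r$ diffeomorphism of a torus, with two attractors, such that for $\Omega=M$ and all small $\varepsilon$,*

$$S_b(\varepsilon)\le C\varepsilon,\qquad P(\varepsilon)\le C\varepsilon,\qquad V(\varepsilon)\ge c\,\varepsilon^{\gamma}.$$

*For each $r$, dimension six suffices for some $\gamma<1$.*

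The boundary in this example carries a hierarchy of thin spikes. They meet many boxes but have finite total area. The basin entropy decays at least as fast as for a smooth boundary, although the lower box dimension is at least $D-\gamma$.

## 5. Discussion

The exponent predicted in [1] is correct for all repelling boundaries and for generic structurally stable diffeomorphisms, without any assumption that the colors in a box are equally likely. The dynamics forces enough boundary boxes to contain a substantial share of two colors. Theorem 3 shows that uniform hyperbolicity alone does not guarantee this.

Our results concern exponents as $\varepsilon\to0$. They do not determine prefactors or Hausdorff dimensions, and they give no error bound at a prescribed resolution. They also leave out non-hyperbolic boundaries, such as those with tangencies or sticky tori. The examples of Theorem 3 have finite smoothness, and we do not know whether $C^\infty$ or analytic ones exist.

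## Supplementary material

The positive constants $c,C$ may change from line to line and may depend on a small parameter $\delta$. They never depend on $n$ or $\varepsilon$. We write

$$Q_n(x,\rho)=\{y:\operatorname{dist}(f^tx,f^ty)\le\rho\text{ for }0\le t\le n\}.$$

A set is $(n,\rho)$-separated if none of its points lies in the set $Q_n(\cdot,\rho)$ of another.

### S1. Preliminaries

The minority volume $\min_j|Q\setminus B_j|$ increases with $Q$. So a change of Riemannian metric does not affect the exponents of $U$ or $V$, and we may use adapted metrics.

**Repelling boundaries.** In an adapted metric, the local inverses of $f$ near $K$ contract by some $\theta<1$, and they map $K$ into $K$. Hence $d(fy)\ge d(y)/\theta$ on a neighborhood $N=\{d\le r_0\}$. The branches $g_n$ are defined on balls of a fixed radius. Their Jacobian determinants have uniformly bounded distortion, since $f$ is $C^2$.

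To check that $|K|=0$, fix a small $\rho$ and take a maximal $(n,\rho)$-separated subset of $K$. Let $J_n$ be the sum of $|\det Df^n|^{-1}$ over it, so that $|K|\le CJ_n$. By compactness there is $b>0$ such that every ball $Q(x,\rho/2)$ with $x\in K$ contains a volume at least $b$ of points with $d\ge b$. Pulling these back gives disjoint sets of total volume at least $cJ_n$. Their points first leave $N$ between times $n$ and $n+C$. Therefore $\sum_nJ_n<\infty$, and $|K|=0$.

**Structurally stable diffeomorphisms.** Let $E_j$ be the open set attracted to the $j$th attractor. These sets together have full volume [18, Ch. 4], so $|K|=0$.

The map has the shadowing property [19], and basic sets are transitive and locally maximal. This gives two standard facts.

* **(F1)** If forward orbits starting in $\Omega$ come arbitrarily close to $\Lambda_i$, then $\overline{W^s(\Lambda_i)}$ meets $\overline\Omega$.
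* **(F2)** If $\Lambda_i$ meets $\overline{E_j}$, then $W^s(\Lambda_i)\subset\overline{E_j}$, and $W^u(p)$ meets $E_j$ for every periodic $p\in\Lambda_i$.

For (F1), shadow a pseudo-orbit that starts in $\Omega$ and jumps onto $\Lambda_i$. For (F2), shadow one that comes from a point of $W^s(\Lambda_i)$, or from the orbit of $p$, travels within $\Lambda_i$, and jumps into $E_j$.

By (F2), each basic set either misses $K$ or has its whole stable set in $K$. Choose $N=\{d\le r_0\}$ disjoint from the basic sets of the first kind. In both classes, an orbit that stays in $N$ forever then lies in $K$.

We also use a known consequence of strong transversality [19, Sec. 2.2], based on Robbin's compatible subbundles [20]. There is a splitting $T_xM=E^+(x)\oplus E^-(x)$ at every point, not necessarily continuous, with uniformly bounded projections and

$$Df\,E^-(x)\subset E^-(fx),\qquad Df^{-1}E^+(fx)\subset E^+(x),$$

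$$\|Df^n|_{E^-}\|\le C\theta^n,\qquad \|Df^{-n}|_{E^+}\|\le C\theta^n\qquad(n\ge0).$$

At a nonwandering point, these estimates force every limit of $E^+$ to lie in $E^u$, and every limit of $E^-$ to lie in $E^s$. By counting dimensions, the splitting is continuous there.

Let $\varphi(x)$ be the logarithm of the Jacobian of $Df(x)$ on $Df^{-1}E^+(fx)$. For repelling boundaries take $E^+=TM$ and $E^-=0$ near $K$. In both classes $\varphi$ is bounded on $N$ and is continuous at almost every point for each invariant measure on $K$. For ergodic $\mu$ we have $\int\varphi\,d\mu=\sum_{\lambda_i>0}\lambda_i$.

### S2. Proof of the upper bound

**Lemma 1.** *For every $\delta>0$ there is $\rho>0$ such that, whenever $x,\dots,f^{n-1}x\in N$,*

$$|Q_n(x,\rho)|\le C\exp\Big(\delta n-\sum_{t<n}\varphi(f^tx)\Big).$$

*Proof.* Work in exponential charts at $x_t=f^tx$. After increasing $\theta<1$, choose uniformly equivalent norms in which $Df|_{E^-}$ and $Df^{-1}|_{E^+}$ contract by $\theta$ in one step.

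Call a compact subset of $Q_{n-t}(x_t,\rho)$ a *$t$-graph* if its $E^-$ coordinate is a 1-Lipschitz function of its $E^+$ coordinate. Let $v_t$ be the supremum of the Riemannian volumes of the projections of $t$-graphs to $E^+(x_t)$. Then $v_n\le C$, and Fubini's theorem gives $|Q_n(x,\rho)|\le Cv_0$.

Split

$$E^+(x_t)=Df^{-1}E^+(x_{t+1})\oplus Z_t,\qquad Z_t=E^+(x_t)\cap Df^{-1}E^-(x_{t+1}),$$

and slice a $t$-graph by fixing the $Z_t$ coordinate. Two points of a slice differ by $w^++w^-$, where $w^+\in Df^{-1}E^+(x_{t+1})$, $w^-\in E^-(x_t)$ and $|w^-|\le|w^+|$. Their images differ by

$$Df\,w^++Df\,w^-+O(\rho|w^+|).$$

The first term lies in $E^+$ and has norm at least $|w^+|/\theta$. The second lies in $E^-$ and has norm at most $\theta|w^+|$. For small $\rho$, the image of the slice is therefore a $(t+1)$-graph.

The map between the two projections differs from $Df$ by an $O(\rho)$-Lipschitz term. Thus, for small $\rho$,

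$$v_t\le C_t\,e^{\delta-\varphi(x_t)}\,v_{t+1},$$

where $C_t=1$ if $Z_t=0$, and $C_t\le C$ otherwise, by integration over $Z_t$. Since $\dim E^+(x_t)$ never increases, $Z_t\neq0$ at most $D$ times. Multiplying the inequalities proves the lemma. ∎

We now follow the growth of the distance to the boundary, instead of the growth of tangent vectors. For $y\notin K$ put

$$a_n(y)=\log\frac{d(f^ny)}{d(y)}=\sum_{t<n}a_1(f^ty).$$

The function $a_1$ is bounded and continuous off $K$. Extend $a_n$ to $K$ by upper limits. The extensions are upper semicontinuous and subadditive, so

$$\chi(\mu)=\lim_{m\to\infty}\frac1m\int a_m\,d\mu$$

exists for each invariant $\mu$ on $K$. Comparing $y$ with a nearest point of $K$ shows that $a_m(x)\le\log\|Df^m(x)\|$ for $x\in K$. For ergodic $\mu$, this gives

$$\chi(\mu)\le\lambda_1(\mu). \tag{3}$$

Let $\mathcal M$ be the set of ergodic measures that enter the formula for $\alpha$ in the theorem under consideration.

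**Lemma 2.** *If $s>0$ and $\omega:=\sup_{\mu\in\mathcal M}\,[s\chi(\mu)-\kappa(\mu)]<0$, then $V(\varepsilon)\le C\varepsilon^s$.*

*Proof.* By Markov's inequality it suffices to show that $\int_\Omega d^{-s}<\infty$. Let $X_n$ be the set of points of $\Omega\setminus K$ that first lie outside $N$ at time $n$. These sets cover $\Omega\setminus K$, and $d^{-s}\le r_0^{-s}e^{sa_n}$ on $X_n$.

Fix $0<\delta<-\omega$ and take $\rho$ from Lemma 1. Successively choose points $y\in X_n$ outside the sets $Q_n(\cdot,\rho)$ of those already chosen, each time with $a_n(y)$ within 1 of the remaining supremum. The process ends with a finite $(n,\rho)$-separated set $Y_n$, and

$$\int_{X_n}d^{-s}\le Ce^{\delta n}\mathcal Z_n,\qquad \mathcal Z_n=\sum_{y\in Y_n}\exp\Big(sa_n(y)-\sum_{t<n}\varphi(f^ty)\Big). \tag{4}$$

Let $w_y$ be the summands divided by $\mathcal Z_n$. Let $\mu_n$ give mass $w_y/n$ to each point $f^ty$ with $0\le t<n$. Pass to a subsequence that realizes $\limsup\frac1n\log\mathcal Z_n$ and along which $\mu_n\to\mu$.

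The limit is invariant and supported in $N$, hence in $K$. Its ergodic components belong to $\mathcal M$. For diffeomorphisms this follows from (F1) and admissibility.

Misiurewicz's proof of the variational principle [21, Thm. 9.10] shows that weights on separated sets satisfy

$$\limsup\frac1n\sum_yw_y\log\frac1{w_y}\le h(\mu).$$

For fixed $m$, telescoping gives $a_n(y)=\frac1m\sum_{t<n}a_m(f^ty)+O(m)$. Consequently

$$\frac1n\log\mathcal Z_n=\frac1n\sum_yw_y\log\frac1{w_y}+\int\Big(\frac sm a_m-\varphi\Big)d\mu_n+O(m/n).$$

By upper semicontinuity, the upper limit is at most $h(\mu)+\int(\frac sma_m-\varphi)\,d\mu$. Letting $m\to\infty$ and using the ergodic decomposition, we find that it is at most $\omega$. The bounds (4) are therefore summable. ∎

### S3. Proof of Theorem 1

**The fast fields.** We use Ruelle's perturbation theorem [22, Thm. 4.1]. Let $(T_n)$ be a bounded sequence of matrices, put $T^n=T_n\cdots T_1$, and suppose that $(T^{n*}T^n)^{1/2n}$ has an invertible limit. Fix $\eta>0$. For all sequences $T'$ close enough to $T$ in the distance $\sup_ne^{\eta n}\|T'_n-T_n\|$:

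* the corresponding limit exists and has the same eigenvalues $e^\ell$, with the same multiplicities;
* its spectral projections $\Pi_\ell(T')$ are Lipschitz functions of $T'$;
* $\|T'^n\Pi_\ell(T')\|\le C_\delta e^{n(\ell+\delta)}$ for each $\delta>0$.

Let $T_n(y)$ be the derivative at $g_{n-1}y$ of the $n$th inverse step, in exponential charts along $\hat x$. By the Oseledets theorem, $T_n(x_0)$ satisfies the hypothesis for almost every $\hat x$. Since $f$ is $C^2$, we have $\|T_n(y)-T_n(y')\|\le C\theta^n|y-y'|$. So the theorem applies for all $y$ near $x_0$. It shows that $F_k(\hat x,\cdot)$ is a Lipschitz field of $k$-planes there, with

$$|Dg_n(y)v|\le C(\hat x,\delta)\,e^{-n(\lambda_k-\delta)}|v|\qquad(v\in F_k(\hat x,y)). \tag{5}$$

**Upper bound.** We claim that $\chi(\mu)\le\lambda_*(\mu)$. If $\lambda_*=\lambda_1$, this is (3). Otherwise $\lambda_*=\lambda_{k+1}$ for a gap $k$ that is tangent almost everywhere.

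Fix $m$ and a typical $\hat x$, so that $k$ is tangent at its $m$th iterate $\hat x'$. Let $q_m(\hat x)$ be the norm of the map induced by $Df^m(x_0)$ between the quotients by $F_k(\hat x,x_0)$ and $F_k(\hat x',f^mx_0)$.

Let $y\to x_0$ with $y\notin K$, and let $z$ be a nearest point of $K$. In exponential charts,

$$f^my=f^mz+w+w^\perp+o(d(y)),$$

where $w\in F_k(\hat x',f^mx_0)$, $|w|=O(d(y))$ and $|w^\perp|\le(q_m+o(1))\,d(y)$.

Let $\Pi(\cdot)$ be the orthogonal projection onto $F_k(\hat x',\cdot)$. Follow the vector field $\Pi(\cdot)w$ for unit time from $f^mz\in K$. By tangency the endpoint is in $K$, and by continuity of $\Pi$ it equals $f^mz+w+o(d(y))$. Hence

$$d(f^my)\le(q_m+o(1))\,d(y),$$

that is, $a_m(x_0)\le\log q_m(\hat x)$. The top Lyapunov exponent of the quotient cocycle is $\lambda_{k+1}$, which proves the claim.

For $0<s<\alpha$ we now have

$$s\chi-\kappa\le-(\alpha-s)\lambda_*\le-(\alpha-s)\log(1/\theta).$$

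Lemma 2 gives $V(\varepsilon)\le C\varepsilon^s$. If $\alpha=0$, the bound $V\le1$ suffices.

**Lower bound.** Fix $\mu$ and a small $\delta$, and let $k$ be the gap that defines $\lambda_*$. We use the Brin–Katok theorem [23], noting that the lower local entropy at a fixed radius is almost everywhere constant by ergodicity. It provides a small $\rho$ with the following property. For every $a>0$ and all large $n$, each set of outer $\mu$-measure at least $a$ contains an $(n,\rho)$-separated set of at least $\frac a2e^{n(h(\mu)-\delta)}$ points.

Let $\hat x$ be a typical backward orbit at which $k$ is not tangent. Arbitrarily near $x_0$ there is a curve $\zeta:[0,1]\to M$, tangent to $F_k$, with $\zeta(0)\in K$ and $\zeta(1)$ in some basin $B_j$.

With $\Pi$ now the projection onto $F_k(\hat x,\cdot)$, this curve solves $\dot y=\Pi(y)\dot\zeta(t)$. The equation is Lipschitz in $y$, so its time-one map $T$ is bi-Lipschitz near $\zeta(0)$. Some basin $B_i$ with $i\ne j$ accumulates at $\zeta(0)$. We can therefore choose a ball $O\subset B_i$ with $TO\subset B_j$, both sets lying in $Q(x_0,\rho/2)$.

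By (5) and Birkhoff's theorem, there is a constant $C$ such that $|O|\ge1/C$, the map $T$ is $C$-bi-Lipschitz on $O$, and for all $n$ and all $y\in O$,

$$\operatorname{dist}(g_ny,g_nTy)\le\varepsilon_n:=Ce^{-n(\lambda_*-\delta)},\qquad |\det Dg_n(x_0)|\ge C^{-1}e^{-n(\sum_l\lambda_l+\delta)} .$$

By countable subadditivity, one choice of $i$, $j$ and $C$ works on a set $G$ of positive outer $\hat\mu$-measure.

The outer $\mu$-measure of $\{x_{-n}:\hat x\in G\}$ is at least that of $G$. Select from this set at least $ce^{n(h(\mu)-\delta)}$ points that are $(n,\rho)$-separated, together with one backward orbit in $G$ for each. The sets $Q_n(x_{-n},\rho/2)$ are disjoint and contain the corresponding sets $g_nO$ and $g_nTO$. So the union $A$ of the sets $g_nO$ satisfies

$$A\subset B_i,\qquad |A|\ge ce^{-n(\kappa(\mu)+2\delta)} .$$

The maps $g_nTg_n^{-1}$ combine into an injection $A\to B_j$ that moves points by at most $\varepsilon_n$. By bounded distortion, it reduces volumes by at most a constant factor. Hence, for $\varepsilon\ge\varepsilon_n$, every $x$ and every color $l$,

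$$|Q(x,2\varepsilon)\setminus B_l|\ge c\,|A\cap Q(x,\varepsilon)| .$$

Here we use $A$ itself if $l\ne i$, and its image if $l=i$. Dividing by $|Q(x,2\varepsilon)|$ and integrating over $x$ gives $U(2\varepsilon)\ge c|A|$.

For small $\varepsilon$, take the least $n$ with $\varepsilon_n\le\varepsilon$. Then

$$\limsup_{\varepsilon\to0}\frac{\log U(\varepsilon)}{\log\varepsilon}\le\frac{\kappa(\mu)+2\delta}{\lambda_*(\mu)-\delta}.$$

Letting $\delta\to0$ and taking the infimum over $\mu$ completes the proof. ∎

### S4. Proof of Theorem 2(a)

No basic set in $K$ is a sink, so $\lambda_1$ is bounded away from zero on $\mathcal M$. Inequality (3) and Lemma 2 then give $V(\varepsilon)\le C\varepsilon^s$ for all $0\le s<\alpha$.

For the lower bound, fix an ergodic $\mu$ on $\Lambda_i\subset K$, a point $w\in W^s(\Lambda_i)\cap\Omega$, and a small $\delta$.

**Step 1: a horseshoe.** There is a transitive compact invariant set $\Gamma\subset\Lambda_i$, containing a periodic point $p$, with these properties:

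* $h_{\rm top}(\Gamma)\ge h(\mu)-\delta$;
* the unstable Jacobian of $f^n$ on $\Gamma$ is at most $C\exp\big(n\sum_{\lambda_l>0}\lambda_l+n\delta\big)$;
* there is a continuous invariant splitting $T_\Gamma M=F\oplus F'$, with uniform growth rates in $[\lambda_1-\delta,\lambda_1+\delta]$ on $F$ and at most $\lambda_1-3\delta$ on $F'$.

If $\mu$ is periodic, take its support. Otherwise use Katok's theorem in the form proved by Avila, Crovisier and Wilkinson [24]. It gives a horseshoe arbitrarily near the support of $\mu$, with entropy at least $h(\mu)-\delta$, and with a dominated splitting whose uniform rates approximate the exponents of $\mu$ with their multiplicities. This horseshoe lies in $\Lambda_i$ by local maximality.

**Step 2: fast discs.** In an adapted metric, $\|Df\|\le e^{\lambda_1+2\delta}$ near $\Gamma$. There is also a narrow forward invariant cone field around $F$, whose vectors are expanded by at least $e^{\lambda_1-2\delta}$.

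Fix a small $\rho$, and let $z_0,\dots,z_n$ be an orbit within $\rho$ of $\Gamma$. Iterate a disc through $z_0$ of dimension $\dim F$, tangent to the cones, trimming it at each step to intrinsic radius $2\rho$ about $z_t$. This gives a disc $\Delta\ni z_n$ with

$$\operatorname{diam}f^{-t}\Delta\le4\rho\,e^{-t(\lambda_1-2\delta)}\qquad(0\le t\le n). \tag{6}$$

If $z_n$ is near $p$, then $\Delta$ contains a 1-Lipschitz graph over the $\rho$-ball of $F(p)$. As $z_n\to p$ and $n\to\infty$, these graphs converge uniformly to the local strong unstable manifold $W^F$ tangent to $F(p)$. Indeed, by (6), every point of a limit graph approaches the orbit of $p$ backwards at rate at least $\lambda_1-2\delta$, and so lies on $W^F$.

The manifold $W^F$ contains a neighborhood of $p$ in $W^{uu}(p)$. By (G) and invariance, it contains a point $q$ of some basin, say $B_1$, as near $p$ as we wish. Choose $b>0$ with $Q(q,2b)\subset B_1$. Then there is a neighborhood $N_p$ of $p$ such that

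$$\Delta\cap Q(q,b)\neq\emptyset\quad\text{whenever }z_n\in N_p\text{ and }n\text{ is large}. \tag{7}$$

By (F2), $W^u(p)$ meets a second basin, say $B_2$. Iterating backwards, choose $o\in W^u(p)\cap B_2\cap N_p$ whose whole backward orbit lies within $\rho/2$ of $\Gamma$.

**Step 3: many orbits that end near $o$.** Choose $\eta<\rho/4$ so small that $Q(w,2\eta)\subset\Omega$ and $Q(o,3\eta)\subset B_2\cap N_p$. We also require that, for all large $n$, $\Gamma$ has an $(n,4\eta)$-separated set of at least $e^{n(h(\mu)-2\delta)}$ points.

For each $x$ in this set, form a pseudo-orbit from five pieces:

1. an initial part of the orbit of $w$;
2. a connecting orbit segment in $\Lambda_i$;
3. the segment $x,\dots,f^nx$;
4. a connecting orbit segment in $\Gamma$;
5. a part of the backward orbit of $o$, ending at $o$.

By transitivity, the jumps can be made small enough for $\eta$-shadowing while all pieces but the third have bounded length. Keeping a fixed fraction of the points $x$, we may assume that these lengths do not depend on $x$. Let $n'=n+O(1)$ be the total length and $y(x)$ the shadowing point.

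The sets $Q_{n'}(y(x),\eta)$ are disjoint and lie in $\Omega$. The two volume lemmas of Bowen and Ruelle [18, Ch. 4] show that a Bowen ball of fixed radius, around an orbit that closely follows $x\in\Lambda_i$, has volume at least a constant divided by the unstable Jacobian of $f^n$ at $x$. The bounded pieces change only the constant. So the union $A$ of our sets has

$$|A|\ge ce^{-n(\kappa(\mu)+3\delta)} .$$

**Step 4: two colors near each point of $A$.** Let $z\in A$. Its orbit stays within $\rho$ of $\Gamma$ from the third piece onwards, and it ends in $Q(o,2\eta)$. By (6) and (7), there is a point $z'$ whose orbit follows that of $z$, with

$$\operatorname{dist}(z,z')\le Ce^{-n(\lambda_1-2\delta)},\qquad f^{n'}z'\in Q(q,b).$$

By the bound on $\|Df\|$, the balls of radius $ce^{-n(\lambda_1+2\delta)}$ about $z$ and $z'$ are mapped by $f^{n'}$ into $B_2$ and $B_1$ respectively. They therefore lie in those basins.

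Given a small $\varepsilon$, choose $n$ so that $\varepsilon$ is comparable to $e^{-n(\lambda_1-2\delta)}$ and $Q(z,\varepsilon)$ contains both balls. Then $u(z,\varepsilon)\ge ce^{-4D\delta n}$ on $A$, and

$$\limsup_{\varepsilon\to0}\frac{\log U(\varepsilon)}{\log\varepsilon}\le\frac{\kappa(\mu)+(4D+3)\delta}{\lambda_1(\mu)-2\delta}.$$

Letting $\delta\to0$ and taking the infimum over $\mu$ proves (2).

Finally, there are admissible regions $\Omega'\Subset\Omega\Subset\Omega''$ that meet the same stable sets as $\Omega$. Applying (2) to both determines the exponent of the volume of the $\varepsilon$-neighborhood of $K\cap\Omega$. So this set has box dimension $D-\alpha$. ∎

### S5. Proof of Theorem 2(b)

Structurally stable diffeomorphisms form an open set, and each has finitely many periodic points of period at most $n$, all hyperbolic. On an open dense subset, the multipliers of largest modulus at each of these points consist of one simple real eigenvalue or one simple nonreal pair.

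On this subset, compact parts of $W^{uu}(p)$ vary continuously with $f$. So the condition that $W^{uu}(p)$ meets $E=\bigcup_jE_j$ is open. By Baire's theorem, it suffices to achieve this condition for one given $p\in K$ by a $C^r$-small perturbation.

**Case 1: $W^{uu}(p)$ contains a wandering point $q$.** Take a small ball around $q$ that is disjoint from all its iterates and from a neighborhood of the nonwandering set. Since $E$ is dense, there is a diffeomorphism $\phi$, supported in this ball and arbitrarily close to the identity, with $\phi(q)\in E$.

For $\phi\circ f$, the point $\phi(q)$ has the old past of $q$ and the old future of $\phi(q)$. It therefore lies on $W^{uu}(p)$ and converges to an attractor.

**Case 2: $W^{uu}(p)$ is nonwandering.** By connectedness it lies in the basic set $\Lambda$ of $p$. We show that a small perturbation leads to Case 1.

Take $q\in W^{uu}(p)\setminus\{p\}$, which is not periodic, and a large integer $L$. Choose a ball around $q$ that avoids $fq,\dots,f^Lq$ and the closure of $\{f^{-t}q:t\ge1\}$. In the exponential chart at $q$, put $\phi_v(y)=y+\xi(y)v$. Here $v\in E^u(q)$ is small, and $0\le\xi\le1$ is a smooth bump supported in the ball with $\xi(0)=1$.

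Let $f_v=\phi_v\circ f$. The point with coordinate $v$ lies on the strong unstable manifold of $p$ for $f_v$.

Suppose that Case 2 persists for all small $v$. The $f_v$-orbit of this point then lies in the continuation of $\Lambda$, and it is a pseudo-orbit of $f$ with jumps at most $2|v|$. By Lipschitz shadowing near a basic set [19], it stays within $C|v|$ of the $f$-orbit of a unique point $z(v)\in\Lambda$, where $C$ does not depend on $L$. Uniqueness makes $z(v)$ continuous. Also $z(v)\in W^u_{\rm loc}(q)$, because the pseudo-orbit has the same past as $q$.

There are no jumps in the first $L$ forward steps. Hence

$$|Df^L(q)(z(v)-v)|\le C|v|+o(|v|).$$

Let $\pi^u$ be the projection onto $E^u(q)$ along $E^s(q)$. For $L$ large and then $v$ small,

$$|\pi^uz(v)-v|\le C\theta^L|v|+o(|v|)\le|v|/2 .$$

By Brouwer degree, the image of $v\mapsto\pi^uz(v)$ contains a neighborhood of $0$. So $\Lambda$ contains a neighborhood of $q$ in $W^u(q)$. A basic set that contains a local unstable manifold is an attractor [18, Ch. 4]. This contradicts $\Lambda\subset K$. ∎

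### S6. Proof of Theorem 3

**Construction.** Let $M=\mathbb T^{2m}\times(\mathbb R/10\mathbb Z)^2$, with coordinates $(x,s,y)$, where $x=(x_1,\dots,x_m)$ and $x_l\in\mathbb R^2/\mathbb Z^2$. We choose three smooth maps.

* $A$ acts on each $x_l$ by the same power of $\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with eigenvalues $\lambda^{\pm1}$ and $\lambda>4$.
* $\sigma$ is a circle diffeomorphism with $\sigma(s)=s/4$ on $[-2,2]$. Its only other fixed point is a source with multiplier larger than $\lambda$.
* $g$ is a circle diffeomorphism with $g(y)=2y$ on $[-1,1]$. Its fixed points are hyperbolic: sources at $0$ and $5$, and sinks at $\pm3$.

Their product satisfies Axiom A and strong transversality.

Let $0\le b(x,s)\le1$ be smooth and supported in $\{\max_l|x_l|<\frac14,\ \frac12<s<2\}$, with $b=1$ on $\{\max_l|x_l|\le\frac18,\ 1\le s\le\frac32\}$. In local coordinates at the origin, define

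$$\psi_j(x,s)=\eta\,4^{-(r+1)j}\,b(4^jx,4^js),\qquad \psi=\sum_{j\ge1}\psi_j .$$

The series converges in $C^r$, with norm $O(\eta)$. Let $0\le\xi(y)\le1$ be smooth, supported in $(-1,1)$, and equal to 1 on $[-\frac12,\frac12]$. For small $\eta>0$, the map

$$f(x,s,y)=\big(Ax,\ \sigma(s),\ g(y)-\psi(x,s)\xi(y)\big)$$

is a structurally stable $C^r$ diffeomorphism. Its attractors are $\mathbb T^{2m}\times\{0\}\times\{\pm3\}$.

With $\Phi=A\times\sigma$, the continuous function

$$W=\sum_{t\ge0}2^{-t-1}\,\psi\circ\Phi^t$$

takes values in $[0,\eta]$ and satisfies $W\circ\Phi=2W-\psi$. So its graph is invariant, and $y-W$ doubles at each step while $|y|\le\frac12$. An orbit off the graph and off $\{y=5\}$ therefore has $y\to\pm3$, according to its side. Hence

$$K=\{y=W(x,s)\}\cup\{y=5\}.$$

**The basin entropy is small.** Let $I_j=\sigma^j\big((\frac12,2)\big)$. The choice of $\sigma$ gives $|\sigma^{-t}I_j|\le C\lambda^{j-t}$ for all $t,j\ge0$.

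Since $A$ preserves volume, the $x$-projection of the support of $\psi_j\circ\Phi^t$ has volume at most $4^{-2mj}$. Total variation in $s$ is unchanged by composition with $\sigma^t$. It follows that

$$\int|\nabla_x(\psi_j\circ\Phi^t)|\le C\,4^{-rj}\lambda^t\cdot4^{-2mj}\cdot\lambda^{j-t},\qquad \int|\partial_s(\psi_j\circ\Phi^t)|\le C\,4^{-(r+1+2m)j}.$$

After multiplication by $2^{-t-1}$, both bounds are summable over $t$ and $j$, provided that

$$\lambda<4^{r+2m}. \tag{8}$$

Then $W$ has an integrable gradient, and the two basins have finite perimeter.

The inequality $|B_1\triangle(B_1+v)|\le|v|\operatorname{Per}(B_1)$ gives $P(\varepsilon)\le C\varepsilon$. For two colors, the entropy of a box $Q$ is at most $Cu^{(D-1)/D}$. By the relative isoperimetric inequality, this is at most $C\varepsilon^{1-D}\operatorname{Per}(B_1;Q)$. Integrating over the centers gives $S_b(\varepsilon)\le C\varepsilon$.

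**The boundary is large.** Fix $s\in[1,\frac32]$. Then $\sigma^ts\in I_j$ only if $t=j$. So $W(x,s)=0$ outside a set of $x$ of volume at most $\sum_{j\ge1}4^{-2mj}\le\frac1{15}$.

On the other hand, all terms of $W$ are nonnegative. Therefore

$$W(x',s)\ge H_j:=\eta\,2^{-(2r+3)j-1}\qquad\text{for }x'\in A^{-j}\{\max_l|x_l|\le4^{-j}/8\}.$$

This set contains a product of $m$ stable segments, each of length $\frac14(\lambda/4)^j$. Their slope is a quadratic irrational, so a segment of length $\ell\ge1$ is $C/\ell$-dense in $\mathbb T^2$. The set is thus $\varepsilon_j$-dense in $\mathbb T^{2m}$, with $\varepsilon_j=C(4/\lambda)^j$.

If $W(x,s)=0$ and $0\le y\le H_j$, the intermediate value theorem now gives a point of the graph within $\varepsilon_j$ of $(x,s,y)$. Hence $V(\varepsilon_j)\ge cH_j$. Since $V$ is monotone,

$$V(\varepsilon)\ge c\,\varepsilon^{\gamma_0},\qquad \gamma_0=\frac{(2r+3)\log2}{\log(\lambda/4)} .$$

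Choose $\lambda$ so large that $\gamma_0\le\gamma$, and then $m$ so large that (8) holds.

For $m=2$, that is $D=6$, both (8) and $\gamma_0<1$ hold when $2^{2r+5}<\lambda<2^{2r+8}$. Such a $\lambda$ is available, because successive powers of the matrix have leading eigenvalues in the ratio $(3+\sqrt5)/2<8$. ∎

## References

1. A. Daza, A. Wagemakers, B. Georgeot, D. Guéry-Odelin, M. A. F. Sanjuán, Basin entropy: a new tool to analyze uncertainty in dynamical systems, *Sci. Rep.* **6**, 31416 (2016).
2. C. Grebogi, S. W. McDonald, E. Ott, J. A. Yorke, Final state sensitivity: an obstruction to predictability, *Phys. Lett. A* **99**, 415 (1983).
3. S. W. McDonald, C. Grebogi, E. Ott, J. A. Yorke, Fractal basin boundaries, *Physica D* **17**, 125 (1985).
4. S. Pelikan, A dynamical meaning of fractal dimension, *Trans. Amer. Math. Soc.* **292**, 695 (1985).
5. H. E. Nusse, J. A. Yorke, The equality of fractal dimension and uncertainty dimension for certain dynamical systems, *Commun. Math. Phys.* **150**, 1 (1992).
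6. B. R. Hunt, E. Ott, J. A. Yorke, Fractal dimensions of chaotic saddles of dynamical systems, *Phys. Rev. E* **54**, 4819 (1996).
7. T. Bódai, V. Lucarini, Rough basin boundaries in high dimension: can we classify them experimentally?, arXiv:2001.08871.
8. D.-J. Feng, K. Simon, Dimension estimates for $C^1$ iterated function systems and repellers. Part I, arXiv:2007.15320.
9. K. J. Falconer, The dimension of self-affine fractals II, *Math. Proc. Camb. Phil. Soc.* **111**, 169 (1992).
10. J. L. Kaplan, J. Mallet-Paret, J. A. Yorke, The Lyapunov dimension of a nowhere differentiable attracting torus, *Ergodic Theory Dynam. Systems* **4**, 261 (1984).
11. L. J. Díaz, K. Gelfert, M. Gröger, T. Jäger, Hyperbolic graphs: critical regularity and box dimension, arXiv:1702.06416.
12. J. Li, W. Pan, Y. Tong, D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.
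13. N. Jurga, Non-existence of the box dimension for dynamically invariant sets, arXiv:2102.04375.
14. A. Puy, A. Daza, A. Wagemakers, M. A. F. Sanjuán, A test for fractal boundaries based on the basin entropy, arXiv:2201.08606.
15. A. Gusso, L. E. de Mello, Fractal dimension of basin boundaries calculated using the basin entropy, *Chaos Solitons Fractals* **153**, 111532 (2021).
16. C. Grebogi, E. Kostelich, E. Ott, J. A. Yorke, Multi-dimensioned intertwined basin boundaries and the kicked double rotor, *Phys. Lett. A* **118**, 448 (1986).
17. C. Grebogi, H. E. Nusse, E. Ott, J. A. Yorke, Basic sets: sets that determine the dimension of basin boundaries, in *Lecture Notes in Math.* **1342** (Springer, 1988).
18. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. **470** (Springer, 1975).
19. S. Yu. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. **1706** (Springer, 1999).
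20. J. W. Robbin, A structural stability theorem, *Ann. of Math.* **94**, 447 (1971).
21. P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982).
22. D. Ruelle, Ergodic theory of differentiable dynamical systems, *Publ. Math. IHÉS* **50**, 27 (1979).
23. M. Brin, A. Katok, On local entropy, in *Lecture Notes in Math.* **1007** (Springer, 1983).
24. A. Avila, S. Crovisier, A. Wilkinson, $C^1$ density of stable ergodicity, arXiv:1709.04983.
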